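\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\bE}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\unif}{\mathsf u}
\newcommand{\one}{\mathbf 1}

\title{The sharp sample complexity of discrete diffusions\\ for categorical Markov random fields}
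\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations a discrete diffusion needs in order to sample from a Markov random field of order $d$ on $D$ coordinates with vocabulary size $S$. Kumar and Deb obtained the Kullback--Leibler rate $S^d/n$, up to logarithms and a large power of $D$, for fields with a bounded flip ratio and normalized potentials. We remove both assumptions and show that, with probability $1-e^{-x}$, the error of the generated law is at most a constant multiple of
\[
 \frac{(DS)^d\log D+xD\log S}{n}.
\]
For every fixed $d\ge2$ we prove a matching lower bound for all estimators, so even the factor $\log D$ is necessary. The score is learned by exponential weighting with the score entropy loss. Minimizing that loss over the model is provably worse, by a factor of order $D\log S/\log D$. The sampler is $\tau$-leaping on a grid chosen after training, and $\widetilde O(D/\varepsilon)$ steps suffice for accuracy $\varepsilon$. The results are statistical, and the learner is not computationally efficient.
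\end{abstract}

\section{Introduction}

Discrete diffusions generate categorical data by learning to reverse a Markov chain that turns data into noise \citep{campbell,lou}. The reverse chain is determined by ratios of noised probabilities, called the score. An end-to-end guarantee must account both for learning these ratios from data and for simulating the chain.

Suppose we observe $\x^{(1)},\dots,\x^{(n)}$ drawn independently from an unknown law $q^\star$ on sequences of length $D$ over $S$ symbols. Without structure, about $S^D$ observations are needed. \citet{kd} showed that local dependence removes this obstacle. They assume that $q^\star$ is a product of $[0,1]$-valued potentials on $d$ coordinates each, with normalizing constant one. They also assume that changing one coordinate changes $q^\star$ by at most a factor $R$. Their main result (Theorem~4 there) states that the law $p_T$ generated with horizon $T$ and mesh $\Delta$ satisfies, with probability at least $1-e^{-x}$,
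\begin{equation}\label{eq:kd}
\begin{aligned}
 \KL(q^\star\|p_T)\le{}& C_d\frac{TDR^4}{n}\Big[D^{3d+1}\ell_n^4\big\{D^dS^d+D^{3d+2}\ell_n+\ell_n^4\big\}+x\Big]\\
 &+e^{-T}D\log S+\Delta\Big(\tfrac32TD^2R+D\log R\Big),
\end{aligned}
\end{equation}
where $\ell_n=\log(eD(SR)^{3D}(1\vee T)n)$.

The first term is at least of order $TR^4D^{4d+6}S^d/n$, although the model has only about $(DS)^d$ parameters. The assumptions are also restrictive. The flip ratio excludes hard constraints, and the normalization fails for the Ising targets in the experiments of \citet[Appendix~A.1]{kd}. It is natural to ask for the exact rate over all fields of order $d$.

The parameter count suggests $(DS)^d/n$. We show that this guess is wrong by exactly one logarithm. For fixed $d\ge2$ and all small $\varepsilon$, the number of observations that is necessary and sufficient for error $\varepsilon$ with probability $1-e^{-x}$ is of order
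\[
 \frac{(DS)^d\log D+xD\log S}{\varepsilon}.
\]

\subsection{Contributions}

\begin{enumerate}
\item \emph{A rate with no condition on the potentials.} For any field with $m$ factors and $P$ table entries, the learned score has integrated risk at most $C\{P\log(em)+xD\log S\}/n$, with $C$ universal (Theorem~\ref{thm:score}). Zeros and arbitrarily strong interactions are allowed. For order $d$ this lowers the exponent of $D$ in the leading term of \eqref{eq:kd} from $4d+6$ to $d$. It also removes $R$, $T$, and every logarithm of $n$ and $S$ from that term.

\item \emph{Sampling on a grid chosen after training.} The same rate holds for the output of $\tau$-leaping (Theorem~\ref{thm:main}). The discretization error does not involve $R$. The number of steps for accuracy $\varepsilon$ is $\widetilde O(D/\varepsilon)$, against $\widetilde O(D^2R/\varepsilon)$ from \eqref{eq:kd}.

\item \emph{A matching lower bound.} For fixed $d\ge2$, no estimator improves on our rate by more than a constant, jointly in $n$, $D$, $S$ and $x$ (Theorem~\ref{thm:lower}). The factor $\log D$ comes from a family of fields in which each parameter hides about $\log D$ bits.

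\item \emph{Averaging in place of minimization.} Our learner is an ensemble, whereas \citet{kd} train one network by empirical risk minimization. We do not claim our rate for their estimator. In fact, the minimizer of the score entropy loss over the model misses the rate by a factor of order $D\log S/\log D$, even after early stopping and mixing with the uniform law (Proposition~\ref{prop:erm}).
\end{enumerate}

\subsection{Literature review}

The closest work is \citet{kd}, whose noising process, risk and sampler we keep. Other statistical results for discrete diffusion concern unstructured targets \citep{chowu} or targets with small support \citep{blunda,yoon}. A Markov random field can spread its mass over exponentially many states, so these results do not give polynomial sample sizes here. \citet{dhw} proved that $\tau$-leaping needs only $\widetilde O(D/\varepsilon)$ steps when the score is accurate at the grid points. We use their martingale decomposition and obtain the same order from a time-integrated risk. The identity between score entropy and log-likelihood in Lemma~\ref{lem:identities} appears in \citet{jeon}.

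In density estimation, \citet{dmr} found the minimax total variation rate for Ising models with arbitrary interactions. Total variation does not control the Kullback--Leibler divergence. For the latter, counting the values of the sufficient statistic and applying progressive mixing \citep{barron,yb} gives $P\log(n+1)/n$ in expectation. We know of no earlier bound for this class that is free of $\log n$, and of no earlier lower bound showing that a logarithm is needed. Sharp deviation bounds are known for unstructured laws \citep{mourtada,hoe} and for mixtures of a finite dictionary \citep{compton}. Markov random fields do not form a convex class, and their convex hull is the whole simplex.

Several of our tools are borrowed. The plan of localizing in Hellinger distance and then aggregating follows \citet{compton}; see also \citet{hzc} for high-probability aggregation. Local entropy and priors on nets go back to \citet{lecam}, \citet{birge} and \citet{ggv}. We also use the smoothing method of \citet{esseen}, the reverse information projection of \citet{li}, and suffix averaging \citep{rss}. The lower bound exploits unobserved mass, as in \citet{mourtada}. Its encoding step adapts the coin-weighing constructions of \citet{lindstrom} and \citet{bshouty}.

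\subsection{Organization}
Section~\ref{sec:problem} describes the model and Section~\ref{sec:method} the method. Section~\ref{sec:theory} states the results and explains the main ideas. The appendices contain the proofs.

\subsection{Notation}
We identify the vocabulary with $\mathbb Z_S=\{0,\dots,S-1\}$, where $S\ge2$, and let $\unif$ be the uniform law on $\cX=\mathbb Z_S^D$. We assume $n\ge2$. Put $\kl(a,b)=a\log(a/b)-a+b$ and $h^2(p,q)=\sum_\x(\sqrt{p(\x)}-\sqrt{q(\x)})^2$. The Hellinger distance $h$ is a metric, and its square is convex. Constants $C,c>0$ are universal, while $c_d$ and $\asymp_d$ depend only on $d$. The notation $\widetilde O$ hides logarithmic factors.

\section{Problem formulation}\label{sec:problem}

\subsection{The forward process and the score}
Let $\alpha$ range over the $D(S-1)$ elements of $\cX$ with exactly one nonzero coordinate. Uniform noising is the Markov chain $(\x_t)_{t\ge0}$ with the symmetric generator
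\[
 Qf(\x)=\frac1S\sum_\alpha\{f(\x+\alpha)-f(\x)\}.
\]
Equivalently, each coordinate is redrawn uniformly at rate one. For an initial law $q$, let $q_t$ be the law of $\x_t$, and let $q_{t|0}$ be the transition kernel. The score of $q$ is
\[
 s^q_t(\x,\alpha)=\frac{q_t(\x+\alpha)}{q_t(\x)}.
\]
We write $s^\star$ for the score of $q^\star$. The time reversal of the chain started from $q^\star$ jumps by $\alpha$ at rate $s_t^\star(\x,\alpha)/S$. The risk of a positive score $s$ is the score entropy
\[
 \cL_t(s)=\frac1S\sum_\alpha\bE_{\x\sim q^\star_t}\,\kl\big(s_t^\star(\x,\alpha),s_t(\x,\alpha)\big),
 \qquad \cL(s)=\int_0^T\cL_t(s)\,\mathrm dt .
\]

\subsection{Markov random fields}
\begin{definition}
Let $\cE$ be a known family of $m\ge1$ nonempty subsets of $\{1,\dots,D\}$, and put $P=\sum_{e\in\cE}S^{|e|}$. Define $\phi(\x)\in\{0,1\}^P$ by its entries $\one\{\x_e=a\}$, for $e\in\cE$ and $a\in\mathbb Z_S^e$. Let $\cM^+$ be the set of laws proportional to $\exp\langle\theta,\phi(\x)\rangle$ with $\theta\in\mathbb R^P$, and let $\cM$ be its closure. When $\cE$ consists of all sets of size $d$, we write $\cM_d^+$ and $\cM_d$.
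\end{definition}

The class $\cM$ contains every law proportional to $\prod_{e\in\cE}\psi_e(\x_e)$ with $\psi_e\ge0$. In particular, $\cM_d$ contains the class of \citet{kd} for every $R$, and no knowledge of an interaction graph is needed for it. For $\cM_d$ we have $m=\binom Dd$ and $P=mS^d$. Our rate is
\[
 \cR_n(x)=\frac{P\log(em)+xD\log S}{n}.
\]
For $\cM_d$ with $D\ge2$, the numerator is $\asymp_d(DS)^d\log D+xD\log S$. We also set
\[
 \Lambda=100\,P\log(em).
\]

\section{Method}\label{sec:method}

\subsection{Score estimation}
For $q\in\cM^+$ and an observation $\x_0$, consider the centered denoising score entropy loss of \citet{lou}, integrated over all noise levels:
\[
 \ell(q;\x_0)=\int_0^\infty\frac1S\sum_\alpha\bE\Big[s_t^q(\x_t,\alpha)-1-\frac{q_{t|0}(\x_t+\alpha\mid\x_0)}{q_{t|0}(\x_t\mid\x_0)}\log s_t^q(\x_t,\alpha)\,\Big|\,\x_0\Big]\mathrm dt .
\]
By Lemma~\ref{lem:identities},
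\begin{equation}\label{eq:loglik}
 \ell(q;\x_0)=-\log q(\x_0)-D\log S .
\end{equation}
Let $\pi$ be the finitely supported prior on $\cM^+$ given by Theorem~\ref{thm:prior} below. It depends only on the model and on $n$. Define probability weights and predictions by
\[
 \pi_l(q)\propto\pi(q)\exp\Big\{-\sum_{j<l}\ell(q;\x^{(j)})\Big\},\qquad q^{(l)}=\sum_q\pi_l(q)\,q .
\]
With $n_0=\lfloor n/2\rfloor$ and a tuning parameter $y\ge1$, put
\begin{equation}\label{eq:estimator}
 \bar q=\frac1{n-n_0}\sum_{l=n_0+1}^nq^{(l)},\qquad
 \widetilde q=\frac{\bar q+\sigma\unif}{1+\sigma},\qquad
 \sigma=\frac{\Lambda+y}{n}.
\end{equation}
Finally, let $\widehat q=\widetilde q_\delta$ with $\delta=1/(nD)$, and let $\widehat s$ be the score of $\widehat q$. Since noising is linear, $\widehat s$ is obtained by averaging the numerators and the denominators of the candidate scores, with weights that do not depend on time.

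\subsection{$\tau$-leaping sampling}
We use Algorithm~1 of \citet{kd}. Fix a grid $0=t_0<\dots<t_N=T$ and draw $\z_0\sim\unif$. Given $\z_k$, set
\[
 \z_{k+1}=\z_k+\sum_\alpha N_{k,\alpha}\,\alpha,\qquad
 N_{k,\alpha}\sim\operatorname{Poisson}\Big(\frac1S\int_{t_k}^{t_{k+1}}\widehat s_{T-t}(\z_k,\alpha)\,\mathrm dt\Big),
\]
with independent counts. Let $p_T$ be the law of $\z_N$ given the training data, and let $\Delta=\max_k(t_{k+1}-t_k)$.

We call the grid \emph{$\kappa$-graded} if its last step has length at most $\kappa$ and all other steps satisfy $t_{k+1}-t_k\le\kappa\min(1,T-t_{k+1})$. For $\kappa\le1$, such a grid exists with $N\le C\kappa^{-1}\{T+\log(2/\kappa)\}$. Take the forward times $0,\kappa,\kappa(1+\kappa),\kappa(1+\kappa)^2,\dots$ up to one, and steps of length $\kappa$ afterwards.

\section{Theoretical results}\label{sec:theory}

\subsection{Choice of the prior}
Over all $n$ observations, the regret of any predictor grows like $\log n$. The next result shows that a suitable prior avoids this growth on the second half of the sample.

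\begin{theorem}[Regret on the second half]\label{thm:prior}
There is a finitely supported prior $\pi$ on $\cM^+$ such that, for every $q^\star\in\cM$ and $x>0$, with probability at least $1-3e^{-x}$,
\[
 \sum_{l=n_0+1}^n\log\frac{q^\star(\x^{(l)})}{q^{(l)}(\x^{(l)})}\le9\Lambda+5x .
\]
\end{theorem}

\subsection{Proof technique}
\paragraph{Upper bound.} The parameter $\theta$ is unbounded and the Fisher information can degenerate, so we do not cover the parameter space. We work with the sufficient statistic $\Phi=\sum_l\phi(\x^{(l)})\in\mathbb Z^P$. To a small Hellinger ball we attach one convex body $\Xi\subset\mathbb R^P$, which plays two roles for every law in the ball. First, Fourier smoothing bounds each atom of $\Phi$ by $(Cm)^P|\Xi|$. Second, $\Phi$ concentrates on a translate of $CP\,\Xi^\circ$, where $\Xi^\circ$ is the polar body. The Blaschke--Santal\'o inequality bounds the number of lattice points in that set by $C^P/|\Xi|$.

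The unknown volume $|\Xi|$ cancels in the product, leaving a coding cost of order $P\log(em)$. This gives a good prior on each ball and also bounds the number of neighboring balls. Summing the local priors gives $\pi$.

\paragraph{Lower bound.} We construct about $(DS)^d$ disjoint blocks of states, each of size $D^{c_d}$. Every distribution that charges one state per block belongs to $\cM_d$. Give each block but one mass $1/n$. A constant fraction of the blocks is then unobserved, and each of these costs about $(\log D)/n$. To fit so many blocks into the model, we encode integers of size $D^{c_d}$ in binary vectors while spending only a constant number of dimensions per integer.

\subsection{Score estimation}
\begin{theorem}[Score-estimation rate]\label{thm:score}
Let $q^\star\in\cM$ and $x,y\ge1$. With probability at least $1-e^{-x}$, for every $T>0$,
\[
 \cL(\widehat s)\le\KL(q^\star\|\widehat q)\le C\Big\{\cR_n(x)+\frac{y+x\log_+(x/y)}{n}\Big\}.
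\]
The right side is at most $C\cR_n(x)$ if $y=x$. It is also at most $C\cR_n(x)$ if $y=1$ and $x\le S^D$.
\end{theorem}

Thus the choice $y=1$ serves all failure probabilities down to $\exp(-S^D)$. Integrating the tail shows that it also gives $\bE\,\KL(q^\star\|\widehat q)\le C\cR_n(1)$.

\subsection{Sampling guarantees}
\begin{theorem}[End-to-end sampling rate]\label{thm:main}
Let $q^\star\in\cM$ and $x\ge1$. Take $y=x$, or take $y=1$ if $x\le S^D$. With probability at least $1-e^{-x}$, simultaneously for every $T>0$ and every grid,
\[
 \KL(q^\star\|p_T)\le C\,\frac{P\log(em)+xD\log S}{n}+e^{-T}D\log S+C\Delta D^2\{\log^2S+\log(nD)\}.
\]
For $\kappa$-graded grids with $\kappa\le1/D$, the last term can be replaced by $C\kappa D\log(nDS)$.

In particular, suppose that $\varepsilon=\cR_n(x)\le1$. Then $T=\log(nD\log S)$ and $\kappa=\varepsilon/\{D\log(nDS)\}$ give $\KL(q^\star\|p_T)\le C\cR_n(x)$ with $N\le CD\varepsilon^{-1}\log^2(nDS)$ steps.
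\end{theorem}

For fixed $D$ and $x$, the rate on $\cM_d$ is $S^d/n$ with no logarithmic factor.

\subsection{Lower bounds}
The law generated by any trained sampler is an estimator of $q^\star$. The next theorem therefore applies to every generative method.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $2\le d\le D$, $x\ge4$ and $n\ge\binom DdS^d+x$. For every possibly randomized estimator $\widehat p$, there is $q^\star\in\cM_d^+$ such that
\[
 \Pr\Big\{\KL(q^\star\|\widehat p)>c_d\,\frac{(DS)^d\log D+xD\log S}{n}\Big\}>e^{-x}.
\]
\end{theorem}

\begin{corollary}[Sample complexity]\label{cor:sc}
Let $2\le d\le D$, $x\ge4$ and $0<\varepsilon\le\varepsilon_0(d)$. The least $n$ for which some estimator has Kullback--Leibler error at most $\varepsilon$ with probability $1-e^{-x}$, for all $q^\star\in\cM_d$, satisfies
\[
 n\asymp_d\frac{(DS)^d\log D+xD\log S}{\varepsilon}.
\]
The sampler of Section~\ref{sec:method} attains this order.
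\end{corollary}

We next show that the averaging in \eqref{eq:estimator} cannot be replaced by minimization over the model. Extend $\ell$ to $\cM_d$ by \eqref{eq:loglik}. Running an estimate forward for a random time in $[0,\infty]$ includes both early stopping and mixing with $\unif$.

\begin{proposition}[Minimization is suboptimal]\label{prop:erm}
Let $d\ge2$, $D\ge D_0(d)$ and $n\ge\binom DdS^d$. Let $q^{\min}$ minimize $\sum_l\ell(q;\x^{(l)})$ over $\cM_d$. Let $\widehat p=\int q^{\min}_t\,\nu(\mathrm dt)$, where $\nu$ is any data-dependent law on $[0,\infty]$. Then
\[
 \sup_{q^\star\in\cM_d}\bE\,\KL(q^\star\|\widehat p)\ge c_d\,\frac{(DS)^dD\log S}{n}.
\]
\end{proposition}

\begin{remark}[Scope]
The hard instances in Theorem~\ref{thm:lower} have strong interactions, and we do not show that $\log D$ is needed on the smaller class of \citet{kd}. For $R>1$, that class contains a neighborhood of $\unif$ in $\cM_d^+$. The classical local asymptotic minimax bound then gives risk at least $c_d(DS)^d/n$ for large $n$, so our rate is within a factor $\log D$ of optimal there too. We do not determine the minimax risk for $n<\binom DdS^d+x$, where it is bounded away from zero. Finally, our learner is not efficient, and the network of \citet{kd} likewise has width exponential in $D$. See \citet{rv} for computational barriers to learning to sample from Ising models.
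\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Barron(1987)]{barron} A.~R. Barron. Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem[Birg\'e(1983)]{birge} L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 1983.
\bibitem[Blunda et~al.(2026)]{blunda} L.~Blunda, T.~Farghly, U.~\c{S}im\c{s}ekli and A.~Durmus. Discrete diffusion models are minimax optimal under sparsity. arXiv:2610.19020.
\bibitem[Bshouty(2009)]{bshouty} N.~H. Bshouty. Optimal algorithms for the coin weighing problem with a spring scale. \emph{COLT}, 2009.
\bibitem[Campbell et~al.(2022)]{campbell} A.~Campbell, J.~Benton, V.~De~Bortoli, T.~Rainforth, G.~Deligiannidis and A.~Doucet. A continuous time framework for discrete denoising models. \emph{NeurIPS}, 2022.
\bibitem[Cho and Wu(2026)]{chowu} C.~Cho and Y.~Wu. Minimax optimality of score-entropy discrete diffusion. arXiv:2608.20635.
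\bibitem[Compton et~al.(2026)]{compton} S.~Compton, G.~Lugosi, J.~Mourtada, J.~Qian and N.~Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
\bibitem[Devroye et~al.(2020)]{dmr} L.~Devroye, A.~Mehrabian and T.~Reddad. The minimax learning rates of normal and Ising undirected graphical models. \emph{Electron. J. Stat.} 14, 2020.
\bibitem[Dmitriev et~al.(2026)]{dhw} D.~Dmitriev, Z.~Huang and Y.~Wei. Efficient sampling with discrete diffusion models: sharp and adaptive guarantees. arXiv:2602.15008.
\bibitem[Esseen(1968)]{esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 1968.
\bibitem[Ghosal et~al.(2000)]{ggv} S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 2000.
\bibitem[Jeon et~al.(2025)]{jeon} M.~Jeon, S.~Shin, D.~Jeon and A.~No. Information-theoretic discrete diffusion. arXiv:2510.24088.
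\bibitem[Kumar and Deb(2026)]{kd} S.~Kumar and N.~Deb. Sample complexity bounds for categorical Markov random fields via discrete diffusions. arXiv:2610.02128.
\bibitem[Le~Cam(1973)]{lecam} L.~Le~Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 1973.
\bibitem[Li(1999)]{li} J.~Q. Li. \emph{Estimation of Mixture Models}. PhD thesis, Yale University, 1999.
\bibitem[Lindstr\"om(1965)]{lindstrom} B.~Lindstr\"om. On a combinatorial problem in number theory. \emph{Canad. Math. Bull.} 8, 1965.
\bibitem[Lou et~al.(2024)]{lou} A.~Lou, C.~Meng and S.~Ermon. Discrete diffusion modeling by estimating the ratios of the data distribution. \emph{ICML}, 2024.
\bibitem[Mourtada(2025)]{mourtada} J.~Mourtada. Estimation of discrete distributions in relative entropy, and the deviations of the missing mass. Preprint, 2025.
\bibitem[Rakhlin et~al.(2012)]{rss} A.~Rakhlin, O.~Shamir and K.~Sridharan. Making gradient descent optimal for strongly convex stochastic optimization. \emph{ICML}, 2012.
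\bibitem[Risteski and Vuong(2026)]{rv} A.~Risteski and T.-D. Vuong. A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.
\bibitem[Santal\'o(1949)]{santalo} L.~A. Santal\'o. Un invariante af\'in para los cuerpos convexos del espacio de $n$ dimensiones. \emph{Portugaliae Math.} 8, 1949.
\bibitem[van der Hoeven et~al.(2023)]{hzc} D.~van der Hoeven, N.~Zhivotovskiy and N.~Cesa-Bianchi. High-probability risk bounds via sequential predictors. Preprint, 2023.
\bibitem[van der Hoeven et~al.(2025)]{hoe} D.~van der Hoeven, J.~Olkhovskaia and T.~van Erven. Nearly minimax discrete distribution estimation in Kullback--Leibler divergence with high probability. arXiv:2507.17316.
\bibitem[Yang and Barron(1999)]{yb} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\bibitem[Yoon and Chakraborty(2026)]{yoon} D.~Yoon and S.~Chakraborty. Uniform discrete diffusion models are minimax optimal for estimating distributions with small effective support size. arXiv:2610.07655.
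\end{thebibliography}

\appendix

\section{Preliminary lemmas}

For $t>0$ define
\[
 R_t=1+\frac{S}{e^t-1},\qquad
 \varphi(t)=\frac1S\sum_\alpha\bE_{q^\star_t}\big[s_t^\star\log s_t^\star\big].
\]
Since $\bE_{q_t^\star}s_t^\star(\cdot,\alpha)=1$, Jensen's inequality gives $\varphi\ge0$.

\begin{lemma}[Score bounds]\label{lem:bounds}
For every law $q$ and $t>0$, we have $R_t^{-1}\le s_t^q\le R_t$ and
\[
 -D\min(1,\log R_t)\le\partial_t\log q_t\le\frac D{e^t-1}.
\]
\end{lemma}
\begin{proof}
Given the other coordinates of $\x_t$, the law of coordinate $i$ has the form $e^{-t}\nu+(1-e^{-t})/S$ for a probability vector $\nu$. This gives the first claim. Next, $\partial_t\log q_t=Qq_t/q_t=\sum_i(a_i-1)$, where $a_i^{-1}=Sq_t(x^i\mid\x^{-i})$. We have $R_t^{-1}\le a_i\le(1-e^{-t})^{-1}$ and $R_t^{-1}-1\ge-\min(1,\log R_t)$.
\end{proof}

\begin{lemma}[Score entropy identities]\label{lem:identities}
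Let $r$ be a positive law, and put $f_t=\log r_t$ and $G_t=\partial_tf_t+Qf_t$. For every positive law $p$,
\begin{equation}\label{eq:G}
 \frac1S\sum_\alpha\bE_{\x\sim p}\Big[s^r_t(\x,\alpha)-1-\frac{p(\x+\alpha)}{p(\x)}\log s_t^r(\x,\alpha)\Big]=\bE_pG_t .
\end{equation}
For every law $q$, we have $\bE_{q_t}G_t=\frac{\mathrm d}{\mathrm dt}\bE_{q_t}f_t$. Consequently \eqref{eq:loglik} holds, $\varphi(t)$ is the derivative of the entropy of $q^\star_t$, and
\begin{equation}\label{eq:debruijn}
 \cL(s^r)=\KL(q^\star\|r)-\KL(q_T^\star\|r_T).
\end{equation}
\end{lemma}
\begin{proof}
We have $S^{-1}\sum_\alpha(s_t^r-1)=Qr_t/r_t=\partial_tf_t$. After the substitution $\y=\x+\alpha$, the logarithmic terms sum to $\bE_pQf_t$. This proves \eqref{eq:G}. The second identity is the forward equation.

For \eqref{eq:loglik}, take $p=q_{t|0}(\cdot\mid\x_0)$, integrate over $t$, and use $f_t\to-D\log S$. Taking $p=r_t=q_t^\star$ for $t>0$ gives $\varphi(t)=-\frac{\mathrm d}{\mathrm dt}\bE_{q_t^\star}\log q_t^\star$. Finally, $\cL_t(s^r)=\varphi(t)+\bE_{q_t^\star}G_t=-\frac{\mathrm d}{\mathrm dt}\KL(q^\star_t\|r_t)$.
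\end{proof}

\section{Proof of Theorem~\ref{thm:prior}}

Let $F_q$ be the mass function of $\Phi=\sum_{l\le n}\phi(\x^{(l)})$ under $q^{\otimes n}$. For $q\in\cM^+$, and hence by continuity for $q\in\cM$, the law $q^{\otimes n}$ is constant on each level set of $\Phi$. Likelihood ratios and Hellinger affinities within $\cM$ can therefore be computed from the functions $F_q$. For $\rho\ge P$ put
\[
 \Gamma(\rho)=P\log(m\rho/P)+22P .
\]

\subsection{Coding the sufficient statistic}

\begin{lemma}[Local code]\label{lem:code}
Let $q_0$ be any law on $\cX$, let $n\ge1$, and let $\rho\ge P$. There is a probability mass function $w$ on $\mathbb Z^P$ such that, for every $q$ with $nh^2(q,q_0)\le\rho$ and every $x>0$,
\[
 q^{\otimes n}\Big\{\log\frac{F_q(\Phi)}{w(\Phi)}>\Gamma(\rho)+2x\Big\}\le e^{-x}.
\]
\end{lemma}
\begin{proof}
Put $b=\sqrt{P/\rho}\le1$, $\eta=b/(2m)$ and $f_\xi=\langle\xi,\phi\rangle$. Each $\phi(\x)$ has exactly $m$ ones, so the oscillation of $f_\xi$ is at most $b$ when $\|\xi\|_\infty\le\eta$. Define the symmetric convex body
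\[
 \Xi=\big\{\xi\in\mathbb R^P:\ \|\xi\|_\infty\le\eta,\ n\Var_{q_0}f_\xi\le P\big\}.
\]
Let $g$ be the norm with unit ball $\Xi$. Its dual norm $\|z\|=\max_{\xi\in\Xi}\langle\xi,z\rangle$ has unit ball $\Xi^\circ$. Set
\[
 w(z)=Z^{-1}\exp(-b\|z-z_0\|),\qquad z_0=n\bE_{q_0}\phi ,
\]
where $Z$ normalizes $w$ on $\mathbb Z^P$.

\smallskip\noindent\emph{Step 1 (Comparison of moments).}
We have $q\le2q_0+2(\sqrt q-\sqrt{q_0})^2$, and the same with $q$ and $q_0$ exchanged. For $\|\xi\|_\infty\le\eta$, using $\rho b^2=P$,
\begin{equation}\label{eq:var}
 n\Var_qf_\xi\le2n\Var_{q_0}f_\xi+2P,\qquad n\Var_{q_0}f_\xi\le2n\Var_qf_\xi+2P .
\end{equation}
Next write $q-q_0=2\sqrt{q_0}(\sqrt q-\sqrt{q_0})+(\sqrt q-\sqrt{q_0})^2$ and center $f_\xi$ under $q_0$. For $\xi\in\Xi$, the Cauchy--Schwarz inequality gives
\[
 n|\bE_qf_\xi-\bE_{q_0}f_\xi|\le2\sqrt{\rho P}+\rho b=3P/b .
\]
Thus $b\|\bE_q\Phi-z_0\|\le3P$.

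\smallskip\noindent\emph{Step 2 (Concentration).}
Since $e^v\le1+v+v^2$ for $|v|\le1$, \eqref{eq:var} gives $\bE_q\exp\langle\xi,\Phi-\bE_q\Phi\rangle\le e^{4P}$ for $\xi\in\Xi$. The body $\Xi$ has a $1/2$-net in the norm $g$ with at most $5^P$ points. The maximum of $\langle\xi,z\rangle$ over this net is at least $\|z\|/2$. By a union bound, $\|\Phi-\bE_q\Phi\|\le12P+2x$ with probability at least $1-e^{-x}$. On this event,
\begin{equation}\label{eq:conc}
 b\|\Phi-z_0\|\le15P+2x .
\end{equation}

\smallskip\noindent\emph{Step 3 (The normalizing constant).}
Every $z\in[0,1]^P$ has $\|z\|\le\eta P\le P$. Comparing the sum with an integral,
\[
 Z\le e^P\int_{\mathbb R^P}e^{-b\|z\|}\,\mathrm dz=e^PP!\,b^{-P}|\Xi^\circ| .
\]
The Blaschke--Santal\'o inequality \citep{santalo} states that, for a symmetric convex body, $|\Xi||\Xi^\circ|$ is at most the squared volume of the Euclidean unit ball. That square is at most $(2\pi e/P)^P$. Hence
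\begin{equation}\label{eq:Z}
 Z\le(2\pi e^2/b)^P/|\Xi| .
\end{equation}

\smallskip\noindent\emph{Step 4 (Atoms of $\Phi$).}
The probability density $\prod_j\eta^{-1}(1-|\xi_j|/\eta)_+$ is bounded by $\eta^{-P}$. Its Fourier transform is nonnegative and equals one at the origin. The expectation of this transform at $\Phi-z$ is thus at least $F_q(z)$, and so
\[
 F_q(z)\le\eta^{-P}\int_{\|\xi\|_\infty\le\eta}\big|\bE_qe^{\mathrm if_\xi}\big|^n\,\mathrm d\xi .
\]
Let $\x,\x'$ be independent with law $q$. Since $\cos v\le1-v^2/3$ for $|v|\le1$, on the domain of integration we have
\[
 \big|\bE_qe^{\mathrm if_\xi}\big|^2=\bE\cos\{f_\xi(\x)-f_\xi(\x')\}\le1-\tfrac23\Var_qf_\xi .
\]
On the same domain, $n\Var_{q_0}f_\xi\ge P(g(\xi)-1)$. This is trivial if $g(\xi)\le1$, and otherwise the left side equals $Pg(\xi)^2$. By \eqref{eq:var}, the integrand is at most $\exp\{P/2-Pg(\xi)/6\}$. Therefore
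\begin{equation}\label{eq:atom}
 F_q(z)\le\eta^{-P}e^{P/2}P!\,(6/P)^P|\Xi|\le(20m/b)^P|\Xi| .
\end{equation}

Combining \eqref{eq:conc}, \eqref{eq:Z} and \eqref{eq:atom} gives
\[
 \log\frac{F_q(\Phi)}{w(\Phi)}\le P\log(40\pi e^2m/b^2)+15P+2x\le\Gamma(\rho)+2x .\qedhere
\]
\end{proof}

\subsection{Local priors and local entropy}

\begin{lemma}[Local prior]\label{lem:localprior}
Let $\cB\subset\cM^+$ be nonempty, and suppose that $nh^2(q,q_0)\le\Lambda$ for all $q\in\cB$ and some law $q_0$. There is a finite mixture $M$ of the laws $q^{\otimes n}$, $q\in\cB$, such that for all $q$ in the closure $\overline\cB$ and all $x>0$,
\[
 q^{\otimes n}\big\{\log(q^{\otimes n}/M)>\Lambda+3x\big\}\le2e^{-x}.
\]
\end{lemma}
\begin{proof}
Take $w$ from Lemma~\ref{lem:code} with $\rho=\Lambda$. Let $\mathcal K$ be the finite set of possible values of $\Phi$. Choose $F$ to maximize $\sum_{z\in\mathcal K}w(z)\log F(z)$ over the convex hull of $\{F_q:q\in\overline\cB\}$. This hull is compact, and $F$ is positive on $\mathcal K$. Differentiating in the direction of $F_q$ gives
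\[
 \bE_q\frac{w(\Phi)}{F(\Phi)}\le\sum_{z\in\mathcal K}w(z)\le1 .
\]
By Markov's inequality and Lemma~\ref{lem:code}, $\log\{F_q(\Phi)/F(\Phi)\}\le\Gamma(\Lambda)+3x$ with probability at least $1-2e^{-x}$.

Now $F$ comes from a finite mixture of laws in $\overline\cB$. Replace each component $q'$ by some $q''\in\cB$ with $q''\ge2^{-1/n}q'$ pointwise. This costs at most $\log2$. Finally, $\log(em)\le m$ gives $\Gamma(\Lambda)+\log2\le\Lambda$.
\end{proof}

\begin{lemma}[Local entropy]\label{lem:entropy}
Let $\epsilon>0$ and let $j\ge1$ be an integer. A subset of $\cM$ with pairwise Hellinger distances at least $\epsilon$ has at most $e^{j\Lambda}$ points in any Hellinger ball of radius $2^j\epsilon$.
\end{lemma}
\begin{proof}
Let $j=1$. We may assume $\epsilon^2\le2$, since $h^2\le2$. Suppose that the ball contains more than $2e^{\Lambda/3}$ of the points, and keep $J=\lfloor2e^{\Lambda/3}\rfloor+1$ of them. Let $F_1,\dots,F_J$ be the corresponding laws of $\Phi$ at sample size $n'=\lceil\Lambda/\epsilon^2\rceil\le2\Lambda/\epsilon^2$.

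Apply Lemma~\ref{lem:code} at this sample size with $\rho=8\Lambda$ and $x=3/2$. We have $\Gamma(8\Lambda)+3\le31P\log(em)\le\Lambda/3$. Hence $A_i=\{F_i\le e^{\Lambda/3}w\}$ has $F_i$-probability at least $3/4$.

The sets $B_i=\{F_i>F_{i'}\text{ for all }i'\ne i\}$ are disjoint, and
\[
 F_i(B_i^c)\le\sum_{i'\ne i}\sum_z\sqrt{F_i(z)F_{i'}(z)}\le J(1-\epsilon^2/2)^{n'}\le Je^{-\Lambda/2}\le\tfrac14 .
\]
So $w(B_i)\ge e^{-\Lambda/3}F_i(A_i\cap B_i)\ge e^{-\Lambda/3}/2$. Summing over $i$ gives $J\le2e^{\Lambda/3}$, a contradiction. This proves the case $j=1$.

For $j>1$, take a maximal $2^{j-1}\epsilon$-separated subset of the points in the ball. It has at most $e^\Lambda$ elements, and the balls of radius $2^{j-1}\epsilon$ around them cover all the points. The claim follows by induction.
\end{proof}

\subsection{The global prior}
\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Let $\epsilon^2=\Lambda/n$, and let $r_1,\dots,r_J$ be a maximal $\epsilon$-separated subset of $\cM^+$. The sets $\cB_j=\{q\in\cM^+:h(q,r_j)\le\epsilon\}$ cover $\cM^+$, so their closures cover $\cM$. Let $\pi^j$ be the mixing law that Lemma~\ref{lem:localprior} gives for $\cB_j$, and put $\pi=J^{-1}\sum_j\pi^j$.

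Write $M_l^j=\sum_q\pi^j(q)q^{\otimes l}$ and $M_l=\sum_jM_l^j$. By \eqref{eq:loglik}, $q^{(l)}$ is the Bayes predictive law. The sum in the theorem therefore equals
\begin{equation}\label{eq:split}
 \log\frac{(q^\star)^{\otimes n}}{M_n}+\log\frac{M_{n_0}}{(q^\star)^{\otimes n_0}},
\end{equation}
evaluated at the data. By Lemma~\ref{lem:localprior}, the first term is at most $\Lambda+3x$ with probability at least $1-2e^{-x}$.

For the second term, note that every one-step predictive law of $M^j$ is a mixture of elements of $\cB_j$. By convexity it lies within distance $\epsilon$ of $r_j$. Its affinity with $q^\star$ is thus at most $\exp\{-(h(q^\star,r_j)-\epsilon)_+^2/2\}$. Sum out the observations from last to first, and use $\sqrt{\sum_ja_j}\le\sum_j\sqrt{a_j}$ and $n_0\ge n/3$. This gives
\begin{align*}
 \bE\sqrt{\frac{M_{n_0}}{(q^\star)^{\otimes n_0}}}
 &\le\sum_j\exp\Big\{-\frac n6\big(h(q^\star,r_j)-\epsilon\big)_+^2\Big\}\\
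 &\le e^{3\Lambda}+\sum_{i\ge3}\exp\Big\{(i+1)\Lambda-\frac{(2^i-1)^2\Lambda}6\Big\}\le e^{4\Lambda}.
\end{align*}
Here we applied Lemma~\ref{lem:entropy} to the ball $h\le8\epsilon$ and to the shells $2^i\epsilon<h\le2^{i+1}\epsilon$ around $q^\star$. By Markov's inequality, the second term of \eqref{eq:split} is at most $8\Lambda+2x$ with probability at least $1-e^{-x}$.
\end{proof}

\section{Proofs for score estimation}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Put $z=1\vee(x/y)$ and $\lambda=\{2\log(eS^Dz)\}^{-1}\le1/2$. Define
\[
 d_\lambda(a,b)=\lambda^{-1}\{(1-\lambda)a+\lambda b-a^{1-\lambda}b^\lambda\}.
\]
This function is nonnegative and convex in $b$.

\smallskip\noindent\emph{Step 1 (A R\'enyi-type bound).}
Let $A_l=\sum_\x q^\star(\x)^{1-\lambda}q^{(l)}(\x)^\lambda$. The product
\[
 \prod_{l=n_0+1}^nA_l^{-1}\big\{q^{(l)}(\x^{(l)})/q^\star(\x^{(l)})\big\}^\lambda
\]
has mean one, so it is at most $e^x$ with probability at least $1-e^{-x}$. Also $\sum_\x d_\lambda(q^\star(\x),q^{(l)}(\x))=(1-A_l)/\lambda\le-\lambda^{-1}\log A_l$. By Theorem~\ref{thm:prior} and convexity, with probability at least $1-4e^{-x}$,
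\begin{equation}\label{eq:renyi}
 \sum_\x d_\lambda\big(q^\star(\x),\bar q(\x)\big)\le\gamma:=\frac2n\Big(9\Lambda+5x+\frac x\lambda\Big).
\end{equation}

\smallskip\noindent\emph{Step 2 (A bound on the density ratio).}
We have $\partial_bd_\lambda=1-(a/b)^{1-\lambda}$. For $a\ge4b$, it follows that
\[
 d_\lambda(a,b)\ge d_\lambda(a,a/4)=a\Big(\frac{1-4^{-\lambda}}\lambda-\frac34\Big)\ge\frac a4 .
\]
Thus \eqref{eq:renyi} gives $q^\star\le4\max(\bar q,\gamma)$ pointwise. Let $r=\bar q+\sigma\unif$. Since $\gamma/\sigma\le16z/\lambda$, we get $q^\star\le Lr$ with $L=64S^Dz/\lambda$. The choice of $\lambda$ gives $L^\lambda\le8e^{1/2}e^{1/e}\le20$.

\smallskip\noindent\emph{Step 3 (Conversion).}
Both $\kl(a,b)$ and $d_\lambda(a,b)$ vanish at $a=b$, together with their first derivatives in $a$. Their second derivatives in $a$ are $1/a$ and $(1-\lambda)(b/a)^\lambda/a$. Hence $\kl(a,b)\le2L^\lambda d_\lambda(a,b)$ whenever $a\le Lb$. Using $\log(1+\sigma)\le\sigma$ and $\partial_bd_\lambda\le1$,
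\[
 \KL(q^\star\|\widetilde q)\le\sum_\x\kl\big(q^\star(\x),r(\x)\big)\le40\sum_\x d_\lambda\big(q^\star(\x),r(\x)\big)\le40(\gamma+\sigma).
\]
The chain makes no jump up to time $\delta$ with probability at least $e^{-D\delta}$. So $\widehat q\ge e^{-1/n}\widetilde q$, and $\KL(q^\star\|\widehat q)\le40(\gamma+\sigma)+1/n$. Replacing $x$ by $x+\log4$ proves the second inequality of the theorem. The first is \eqref{eq:debruijn}.
\end{proof}

\section{Proofs for sampling}

\begin{proposition}[Sampling error]\label{prop:sampling}
Let $\widetilde q$ be any law and $0<\delta\le1$. Run the sampler with the score $\widehat s$ of $\widehat q=\widetilde q_\delta$. For every law $q^\star$ and every grid,
\[
 \KL(q^\star\|p_T)\le\KL(q^\star\|\widehat q)+e^{-T}D\log S+C\Delta D^2\{\log^2S+\log(2/\delta)\}.
\]
If the grid is $\kappa$-graded with $\kappa\le1/D$, then
\[
 \KL(q^\star\|p_T)\le C\,\KL(q^\star\|\widehat q)+e^{-T}D\log S+C\kappa D\log(2S/\delta).
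\]
\end{proposition}

\begin{proof}
Since $p_T$ and $\widehat q$ are positive, both sides are continuous in $q^\star$. We may therefore assume that $q^\star$ is positive. Let $(\x_t)$ be the forward chain started from $q^\star$. Put $u_k=T-t_{k+1}$ and $v_k=T-t_k$, and for $u\le v$ define
\[
 \cI(u,v)=\frac1S\sum_\alpha\bE\,\kl\big(s_u^\star(\x_u,\alpha),\widehat s_u(\x_v,\alpha)\big).
\]
In both the true reverse chain and the sampler, the state is the initial state plus the sum of the jumps so far. At forward time $u\in(u_k,v_k]$, a jump $\alpha$ has intensity $s_u^\star(\x_u,\alpha)/S$ in the first process and $\widehat s_u(\x_{v_k},\alpha)/S$ in the second. Girsanov's formula, data processing, and the mixing bound $\KL(q_T^\star\|\unif)\le e^{-T}D\log S$ give
\begin{equation}\label{eq:girsanov}
 \KL(q^\star\|p_T)\le e^{-T}D\log S+\sum_k\int_{u_k}^{v_k}\cI(u,v_k)\,\mathrm du .
\end{equation}
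This inequality and the mixing bound are proved in \citet[Appendix~D]{kd}.

Bayes' rule and the shift invariance of the kernel give
\begin{equation}\label{eq:mart}
 \bE\big[s_u^\star(\x_u,\alpha)\mid\x_v=\x\big]=\frac{\sum_\y q_u^\star(\y+\alpha)\,q_{v-u|0}(\x\mid\y)}{q_v^\star(\x)}=s_v^\star(\x,\alpha).
\end{equation}
Take $f_u$ and $G_u$ from Lemma~\ref{lem:identities} with $r=\widehat q$. By \eqref{eq:mart} and \eqref{eq:G}, $\cI(u,v)=\varphi(u)+\bE_{q_v^\star}G_u$. Therefore
\begin{equation}\label{eq:excess}
 \cI(u,v)-\cL_u(\widehat s)=\bE_{q^\star_v}G_u-\bE_{q_u^\star}G_u .
\end{equation}

\smallskip\noindent\emph{Arbitrary grids.}
By Lemma~\ref{lem:bounds}, $|Qf_u|\le D\log R_{u+\delta}$, and the oscillation of $G_u$ is at most $D\{(e^{u+\delta}-1)^{-1}+3\log R_{u+\delta}\}$. The integral of this bound over $u>0$ is at most $CD\{\log(2/\delta)+\log^2S\}$. The total variation distance between $q^\star_u$ and $q^\star_v$ is at most $D(v-u)$. The first claim now follows from \eqref{eq:girsanov}, \eqref{eq:excess} and \eqref{eq:debruijn}.

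\smallskip\noindent\emph{Graded grids: the last step.}
This step covers a forward interval $[0,v]$ with $v\le\kappa$. By Lemma~\ref{lem:identities}, $\int_0^v\bE_{q_u^\star}G_u\,\mathrm du=\bE_{q_v^\star}f_v-\bE_{q^\star}f_0$. The integral of \eqref{eq:excess} over the step thus equals
\[
 \bE_{q^\star}f_0-\bE_{q_v^\star}f_0+\int_0^v\bE_{q_v^\star}Qf_u\,\mathrm du
 =\int_0^v\big(\bE_{q_v^\star}Qf_u-\bE_{q_u^\star}Qf_0\big)\,\mathrm du\le2\kappa D\log(2S/\delta).
\]

\smallskip\noindent\emph{Graded grids: the other steps.}
Here $v-u\le\min(1,u)/D$. By Lemma~\ref{lem:bounds}, $q_v^\star/q_u^\star\in[e^{-1},e]$ pointwise, and so $s_v^\star/s_u^\star\in[e^{-2},e^2]$.

We use the following inequality for positive numbers:
\begin{equation}\label{eq:quasi}
 \kl(a,c)\le C\{\kl(b,c)+\kl(b,a)\}\qquad\text{if }a/b\in[e^{-2},e^2].
\end{equation}
To prove it, note that $\kl(a,c)$ is within universal constant factors of $(\sqrt a-\sqrt c)^2\{1+\log_+(a/c)\}$. Indeed, their ratio is a positive continuous function of $a/c$ with positive finite limits at $0$, $1$ and $\infty$. Thus
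\[
 \kl(a,c)\le C\big\{(\sqrt a-\sqrt b)^2+(\sqrt b-\sqrt c)^2\big\}\{1+\log_+(b/c)\}.
\]
If $c\ge b/4$, the last factor is bounded. Otherwise $(\sqrt a-\sqrt b)^2\le Cb\le4C(\sqrt b-\sqrt c)^2$. In both cases \eqref{eq:quasi} follows.

Put
\[
 J(u,v)=\frac1S\sum_\alpha\bE\,\kl\big(s_u^\star(\x_u,\alpha),s_v^\star(\x_v,\alpha)\big).
\]
By \eqref{eq:mart}, $J(u,v)=\varphi(u)-\varphi(v)$, so $\varphi$ is nonincreasing. Also by \eqref{eq:mart},
\[
 \cI(u,v)=J(u,v)+\frac1S\sum_\alpha\bE_{q_v^\star}\kl(s_v^\star,\widehat s_u).
\]
The chain makes no jump in $[u,v]$ with probability at least $e^{-1}$, independently of $\x_u$. Hence $S^{-1}\sum_\alpha\bE_{q_u^\star}\kl(s_u^\star,s_v^\star)\le eJ(u,v)$. Apply \eqref{eq:quasi} with $(a,b,c)=(s_v^\star,s_u^\star,\widehat s_u)$ and use $q_v^\star\le eq_u^\star$. We obtain
\[
 \cI(u,v)\le C\{\cL_u(\widehat s)+\varphi(u)-\varphi(v)\}.
\]
The rectangles $[0,u_k]\times[\varphi(v_k),\varphi(u_k)]$ have disjoint interiors and lie under the graph of $\varphi$. Moreover, $\int_0^T\varphi$ is an increase in entropy and so is at most $D\log S$. Therefore
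\[
 \sum_{k<N-1}(v_k-u_k)\{\varphi(u_k)-\varphi(v_k)\}\le\kappa\sum_{k<N-1}u_k\{\varphi(u_k)-\varphi(v_k)\}\le\kappa D\log S .
\]
Together with \eqref{eq:girsanov} and \eqref{eq:debruijn}, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:sampling} with $\delta=1/(nD)$ on the event of Theorem~\ref{thm:score}. This event depends on neither $T$ nor the grid. For the final claim, use $\varepsilon\ge1/n$ and the graded grid of Section~\ref{sec:method}.
\end{proof}

\section{Proofs of the lower bounds}

Throughout this appendix $d\ge2$. We say that a function has \emph{order $d$} if it is a sum of functions of at most $d$ coordinates each. If $q\in\cM_d$ and $F$ has order $d$, then by continuity the law proportional to $qe^{F}$ is in $\cM_d$. Applying this to $-\beta F$ and letting $\beta\to\infty$, we see that the law $q$ conditioned on the minimizers of $F$ over its support is also in $\cM_d$. We call these operations \emph{tilting} and \emph{restriction}. Starting from $\unif$, restriction imposes any satisfiable family of constraints on pairs of coordinates.

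\subsection{Encoding large integers}

\begin{lemma}[Binary encoding]\label{lem:gadget}
Let $k\ge48$ be an integer, and put $W=9\cdot2^k$ and $K=2^{\lfloor k/48\rfloor}$. There exist a set $A$ with $2^k/4\le|A|\le2^k$, vectors $v_{a,\tau}\in\{0,1\}^W$ with exactly $W/3$ ones each, and linear functionals $L_{a,i}$, such that
\[
 L_{a',i}(v_{a,\tau})=\tau^i\,\one\{a=a'\}
\]
for all $a,a'\in A$, $\tau\in\{1,\dots,K\}$ and $i\in\{0,1,2\}$.
\end{lemma}
\begin{proof}
Let $A$ be the set of $a\in\mathbb F_2^k$ whose Hamming weight lies in $[k/2,3k/4]$. Hoeffding's inequality gives $|A|\ge2^k(1/2-e^{-k/8})\ge2^k/4$.

Fix $a\in A$, and let $V_a$ be the space of vectors supported within the support of $a$. If $\beta$ is uniform on $V_a$, then so is $a+\beta$. By Hoeffding's inequality, $a+\beta$ has weight at least $k/2$ with probability at most $e^{-k/24}$. A uniformly random subspace of $V_a$ with $K^2$ elements contains a given nonzero vector with probability at most $K^2/|V_a|$. Since $K^2e^{-k/24}<1$, some such subspace $H_a$ satisfies
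\begin{equation}\label{eq:coset}
 (a+H_a)\cap A=\{a\}.
\end{equation}

The subspace $H_a^\perp$ has $K^2$ cosets in $\mathbb F_2^k$. For $1\le j\le K^2$, let $g_{a,j}$ be the indicator of a union of $j$ of them. Its mean is $j/K^2$, and its Fourier transform is supported on $H_a$. Put $f_{a,j}(z)=(-1)^{a\cdot z}g_{a,j}(z)\in\{-1,0,1\}$. By \eqref{eq:coset}, for $a'\in A$,
\[
 K^22^{-k}\sum_{z\in\mathbb F_2^k}(-1)^{a'\cdot z}f_{a,j}(z)=j\,\one\{a=a'\}.
\]
Let $v_{a,\tau}$ be the concatenation of $f_{a,1}$, $f_{a,\tau}$ and $f_{a,\tau^2}$, with each entry replaced by its one-hot code of length three. Each original entry is a linear function of its code. Applying the last display to the three parts defines $L_{a',0}$, $L_{a',1}$ and $L_{a',2}$.
\end{proof}

\subsection{A family of fields with free labels}

Call disjoint sets $\cX_1,\dots,\cX_B\subset\cX$ \emph{free} if $\cM_d$ contains every law that gives positive mass to exactly one state of each $\cX_b$ and to no other state.

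\begin{lemma}[Free blocks]\label{lem:blocks}
There is a free family of $B$ sets, each of size $K\ge2$, with $2\le B\le\binom DdS^d$ and $B\log K\ge c_d(DS)^d\log D$.
\end{lemma}
\begin{proof}
The class $\cM_d$ contains every law supported on the $S^d$ states that vanish outside the first $d$ coordinates. Grouping these states in pairs gives $B=\lfloor S^d/2\rfloor$ and $K=2$. This suffices when $D$ is bounded in terms of $d$.

Now let $D$ be large. Put $D'=\lfloor D/(d+2)\rfloor$, and apply Lemma~\ref{lem:gadget} with the largest $k$ such that $9\cdot4^k\le D'$. Then $W\le D'$, $|A|K\le D'$ and $\log K\ge c_d\log D$. Let $J=\lfloor D'/W\rfloor$. We allocate the following disjoint groups of coordinates:
\begin{itemize}
\item $d-1$ \emph{addresses}, each of length $D'$;
\item $J$ \emph{windows}, each of length $W$;
\item a \emph{window selector} of length $J$;
\item an \emph{item selector}, with coordinates indexed by the pairs $(a,\tau)$.
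\end{itemize}

A block index $b$ consists of a position $i_s$ and a nonzero symbol $c_s$ for each address $s$, a window $j$, a nonzero symbol $c$, and an element $a\in A$. For $\tau\in\{1,\dots,K\}$, define the state $\x(b,\tau)$ as follows. Address $s$ has $c_s$ at position $i_s$. The window selector has $c$ at position $j$. The item selector has $1$ at position $(a,\tau)$. Window $j$ holds $c\,v_{a,\tau}$. All other coordinates are zero.

Let $\cX_b=\{\x(b,\tau):1\le\tau\le K\}$. The number of blocks is $B=\{D'(S-1)\}^{d-1}J(S-1)|A|$. Since $J\ge D'/(2W)$ and $W/36\le|A|\le W$,
\[
 \{D'(S-1)\}^d/72\le B\le(D'S)^d\le\tbinom DdS^d .
\]

We first show that the uniform law on $\bigcup_b\cX_b$ is in $\cM_d$. Impose the following constraints, each of which involves at most two coordinates.
\begin{enumerate}
\item Unallocated coordinates are zero, and the item selector has entries in $\{0,1\}$.
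\item Each address and each selector has at most one nonzero entry.
\item Each entry of window $j$ is zero or equals entry $j$ of the window selector.
\item If the item selector is nonzero at $(a,\tau)$ and $v_{a,\tau}(z)=0$, then entry $z$ of each window is zero.
\end{enumerate}
Next restrict to the states with the most nonzero entries in the addresses and selectors. Each of these groups then has exactly one such entry. Finally, restrict to the states with the most nonzero entries in the windows. All the vectors $v_{a,\tau}$ have the same weight, so the remaining states are exactly the $\x(b,\tau)$.

For a block $b$ as above and $i\in\{0,1,2\}$, define
\[
 F_{b,i}(\x)=\prod_{s=1}^{d-1}\one\{\text{entry $i_s$ of address $s$ is $c_s$}\}\cdot
 L_{a,i}\Big(\big(\one\{\text{entry $z$ of window $j$ is $c$}\}\big)_{z\le W}\Big).
\]
Since $L_{a,i}$ is linear, $F_{b,i}$ has order $d$. By Lemma~\ref{lem:gadget}, $F_{b,i}(\x(b',\tau))=\tau^i\one\{b=b'\}$.

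Given labels $(\tau_b)$, the function $\sum_b(F_{b,2}-2\tau_bF_{b,1}+\tau_b^2F_{b,0})$ has order $d$ and equals $(\tau-\tau_b)^2$ at $\x(b,\tau)$. Restricting to its minimizers leaves exactly the states $\x(b,\tau_b)$. Tilting by $\sum_bF_{b,0}\log\omega_b$ then gives them any prescribed positive probabilities $\omega_b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:sc}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cX_1,\dots,\cX_B$ be free, with $|\cX_b|=K\ge2$ for $b<B$. Draw $\y_b$ uniformly and independently from $\cX_b$ for each $b<B$. Let $q^\star$ put mass $\omega<1/(B-1)$ on each $\y_b$ and the remaining mass on a fixed state of $\cX_B$. Let $U$ be the set of unobserved blocks $b<B$, and let $\widehat p_b$ be $\widehat p$ conditioned on $\cX_b$. If some block has zero mass under $\widehat p$, the divergence is infinite, and we define $\widehat p_b$ arbitrarily. The chain rule gives
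\[
 \KL(q^\star\|\widehat p)\ge\omega\sum_{b\in U}\log\frac1{\widehat p_b(\y_b)} .
\]
Given the sample and $\widehat p$, the states $\y_b$ with $b\in U$ are independent and uniform. So $\prod_{b\in U}\widehat p_b(\y_b)$ has conditional mean $K^{-|U|}$. If $U$ is nonempty, Markov's inequality shows that, with conditional probability at least $1-2^{-1/2}$,
\begin{equation}\label{eq:unseen}
 \KL(q^\star\|\widehat p)>\tfrac12\omega|U|\log K .
\end{equation}

\smallskip\noindent\emph{The leading term.}
Use Lemma~\ref{lem:blocks} with $\omega=1/n$. Then $\bE|U|=(B-1)(1-1/n)^n\ge(B-1)/4$. Since $|U|\le B-1$, we have $|U|\ge(B-1)/8$ with probability at least $1/7$. By \eqref{eq:unseen}, the divergence exceeds $(B-1)\log K/(16n)$ with probability at least $(1-2^{-1/2})/7>e^{-4}\ge e^{-x}$.

\smallskip\noindent\emph{The deviation term.}
The pair $\cX_1=\cX\setminus\{0\}$, $\cX_2=\{0\}$ is free. To see this, fix $\y\ne0$ and require $(x^i,x^j)\in\{(0,0),(y^i,y^j)\}$ for all $i\ne j$. Only $0$ and $\y$ remain, and tilting by one coordinate sets their probabilities. Take $\omega=x/(4n)\le1/4$. Then $U$ is nonempty with probability $(1-\omega)^n\ge e^{-x/2}$. By \eqref{eq:unseen}, the divergence exceeds $x\log(S^D-1)/(8n)\ge xD\log S/(16n)$ with probability at least $(1-2^{-1/2})e^{-x/2}>e^{-x}$.

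\smallskip
In each case, some fixed $q^\star\in\cM_d$ has at least the average failure probability. Taking the larger of the two lower bounds proves the theorem over $\cM_d$. Finally, for any $\varepsilon$, the map $q\mapsto\Pr_q\{\KL(q\|\widehat p)>\varepsilon\}$ is lower semicontinuous, by Fatou's lemma and the lower semicontinuity of the divergence. Hence $q^\star$ can be taken in the dense subset $\cM_d^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
The upper bound is Theorem~\ref{thm:main}. Let $n_1$ be the integer part of $c_d\{(DS)^d\log D+xD\log S\}/\varepsilon$, with $c_d$ from Theorem~\ref{thm:lower}. For $\varepsilon\le\varepsilon_0(d)$ we have $n_1\ge\binom DdS^d+x$, so $n_1$ observations do not suffice. Neither do fewer, since an estimator may ignore observations.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:erm}}

\begin{proof}
Let $D'=2^k$ be the largest power of two not exceeding $D/(2d)$. Allocate $d$ pairs of groups of coordinates, with each group indexed by $\mathbb F_2^k$. Let $\cC$ be the set of states of the following form. In each pair, the first group has a single nonzero entry $c$, at a position $i\ne0$. The second group has entries $c\,\one\{i\cdot j=1\}$ for $j\in\mathbb F_2^k$. All other coordinates are zero. Then $B=|\cC|=\{(D'-1)(S-1)\}^d\le n$, and distinct states of $\cC$ are at Hamming distance at least $r=D'/2$.

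As in Lemma~\ref{lem:blocks}, we obtain $\cC$ by imposing pairwise constraints and then maximizing the number of nonzero entries in the first groups. On $\cC$, the indicator of any one state is a function of $d$ coordinates. So $\cM_d$ contains every law on $\cC$. For data in $\cC$, \eqref{eq:loglik} therefore shows that $q^{\min}$ is the empirical distribution.

Let $q^\star$ put mass $1/n$ on all states of $\cC$ but one, and the remaining mass on that one. Let $U\subset\cC$ be the set of unobserved states. The kernel $q_{t|0}(\cdot\mid\x)$ is nonincreasing in the Hamming distance from $\x$. For an observed $\x$, there are at least $S^{r-1}-1$ states at distance between $1$ and $r-1$ from $\x$. They all lie outside $\cC$, and each is at least as likely under the kernel as any state of $U$. Averaging over $\x$ and $t$,
\[
 \widehat p(U)\le\zeta\,\widehat p(\cX\setminus\cC),\qquad \zeta=\frac{B}{S^{r-1}-1}\le S^{-r/2},
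\]
where the last inequality holds for $D\ge D_0(d)$.

Put $a=q^\star(U)$ and $b=\widehat p(\cX\setminus\cC)$. Write the divergence as a sum of the nonnegative terms $\kl(q^\star(\x),\widehat p(\x))$, and keep only the states in $U$ and those outside $\cC$. The log-sum inequality gives
\[
 \KL(q^\star\|\widehat p)\ge a\log\frac a{\widehat p(U)}-a+b\ge a\log\frac1\zeta+\kl(a,b)\ge\frac{ar\log S}2 .
\]
Since $\bE a\ge(B-1)/(4n)$, $B-1\ge c_d(DS)^d$ and $r\ge D/(8d)$, the proposition follows.
\end{proof}

\end{document}
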